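\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{assume}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Adaptation in Systems with Nonlinear Parametrization:\\ Implicit Linearity is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which nonlinearly parametrized uncertainties can be compensated by the usual algorithms of adaptive control. The algorithms may have any finite dimension; they include gradient, least-squares, momentum and overparametrized schemes. For a nondegenerate analytic model $y=f(x,\theta)$, compensation is locally possible if and only if the model solves an implicit equation $w(\theta)^T\Phi(x,y)=0$ with finitely many terms. When it does, an explicit algorithm makes the mismatch square integrable without excitation or domination, and applies to unstable target dynamics. When it does not, every algorithm of the class is stalled by a smooth periodic regressor, even for arbitrarily small parameter errors. For gradient-type algorithms a periodic tracking error then persists at every gain and with arbitrarily slow regressors. In particular, a neural network of any width and depth, with at least two inputs and an analytic activation, can be adapted in this sense if and only if the activation is algebraic. The nondegeneracy condition cannot be omitted.
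\end{abstract}

\section{Introduction}

Adaptive control is well understood when the unknown parameters enter the model linearly. Models of friction, reaction kinetics and neural computation are rarely of this kind. One can dominate such nonlinearities by strong feedback \cite{LinQian}, but this also suppresses the motions that one may wish to keep. Tyukin, Prokhorov and van Leeuwen \cite{TPvL} proposed a different goal: the mismatch between the uncertainty and its compensator should have finite energy. The target dynamics then needs only an input-output gain and may be unstable. They reached this goal for models that are monotone functions of a linear functional of the parameters, and discussed how the class might be enlarged.

Other non-dominating designs also rest on structural hypotheses. These are convexity \cite{Fradkov,ASL} or a weakened form of it \cite{LZLG}, monotonicity \cite{LOSC,BS}, or separation of the parameters from the signals \cite{OGNPR}. In neural network control the remainder of the linearization in the weights is absorbed by robust or sliding-mode terms \cite{Lewis,Patil}. The general problem is described as open in \cite{BS,DREM}. All these hypotheses are sufficient conditions. They leave unanswered whether a better choice of regressor, gain dynamics or overparametrization would do without them.

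Converse results are known in neighbouring settings. Sufficient statistics of fixed dimension force an exponential family \cite{Koopman}, and so does order invariance of natural-gradient learning \cite{Order}. Identifiable differential-algebraic models can be rearranged into linear regressions in derivatives of the signals \cite{LG}. Obstructions for one particular algorithm, online gradient descent, are studied in \cite{Barakat}. On the other hand, learnability by statistical queries does not force a linear representation of comparable dimension \cite{Patel}. We know of no earlier result that derives the form of a parametrization from the mere success of an adaptation algorithm of arbitrary dimension.

In this paper we obtain such a result. We call a model {\it implicitly linear} if it solves an equation $w(\theta)^T\Phi(x,y)=0$. For nondegenerate analytic models, and for the algorithms specified in Section 3, we show that

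$\bullet$ implicit linearity is necessary, even for compensation on average and for arbitrarily small uncertainty;

$\bullet$ it is locally sufficient for the finite-energy bound of \cite{TPvL}, and globally so where the implicit equation is monotone in $y$;

$\bullet$ it fails for all neural networks with a non-algebraic analytic activation.

The main difficulty is that the features which an algorithm correlates with the error may change freely with the current estimate. Over all estimates they usually span an infinite-dimensional space. Success of the algorithm gives linear relations only on the sets where two members of the model agree, with different features for each estimate. We prove that these unrelated relations force a single linear equation for the whole model.

Sections 2 and 3 fix the notation and the problem. The results are stated in Section 4, and their limits are examined in Section 5. Section 6 works out an example and Section 7 concludes. The proofs are in the Appendix.

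\section{Notation}

A domain is a nonempty connected open set, and analytic means real analytic. We write $\mathcal{O}(U)$ for the ring of analytic functions on a domain $U$ and $\cM(U)$ for its field of fractions. A function of two groups of variables is {\it separable} if it is a finite sum $\sum_j p_j(\xi)\alpha_j(x)$ with analytic factors. A set is meagre if it is a countable union of nowhere dense sets. The standard basis vectors are $\be_1,\be_2,\dots$, and $\|\cdot\|_2$ is the norm of $L_2[0,\infty)$.

Throughout, $X\subset\R^m$ and $\Theta\subset\R^d$ are domains, $f:X\times\Theta\to\R$ is analytic, and $n(x,\theta)=\nabla_\theta f(x,\theta)$.

\section{Problem Formulation}

As in \cite{TPvL}, certainty-equivalence feedback is assumed to bring the plant to the error model
\begin{equation}\label{eq:error}
\dot\psi=-\varphi(\psi,t)+e+\eps(t),\qquad e=f(x,\theta)-\hat y .
\end{equation}
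Here $\psi$ is the deviation from the target set, $\theta\in\Theta$ is unknown, $\hat y$ is the compensator, and $\eps\in L_2$ is a continuous disturbance. The regressor $x(t)\in X$ collects the measured signals on which the uncertainty depends. We call $e$ the mismatch.

An algorithm may use the signal $\dot\psi+\varphi=e+\eps$, as the virtual algorithms of \cite{TPvL} do. It has the form
\begin{equation}\label{eq:alg}
\dot\eta=\cA(\eta,x,e+\eps,t),\qquad \hat y=h(\eta,x,t),\qquad \eta(0)=\eta_0 .
\end{equation}
The state $\eta$ ranges over an open subset of $\R^N$, where $N$ is arbitrary. The functions $\cA,h$ are continuous, and Lipschitz in $(\eta,e)$ on compact sets. The compensator need not belong to the model. For $\eps=0$ we measure performance by
\[
J(T,\theta)=\sup_{x(\cdot)}\int_0^T e^2(t)\,dt .
\]
The supremum is over smooth signals in $X$, and $J=\infty$ if some solution fails to exist on $[0,T]$. For monotone parametrizations, the energy estimate of \cite{TPvL} bounds $J$ uniformly in $T$. Our necessary condition already follows from $J(T,\theta)=o(T)$.

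\begin{assume}[Nondegeneracy]\label{as:rank}
For some $i,j$, the vectors $n$, $\pd n/\pd x_i$, $\pd n/\pd x_j$ are linearly independent at some point of $X\times\Theta$.
\end{assume}

By analyticity they are then independent on a dense open set. The assumption holds for generic models with at least three parameters and two regressor variables.

To describe the algorithms, write $\cA=\cA_0+\cA_1$, where $\cA_0$ is even and $\cA_1$ is odd in the error. An {\it idle solution} is a solution of
\[
\dot\eta=\cA_0(\eta,x(t),s(t),t),\qquad \eta(0)=\eta_0,
\]
for continuous signals $x(t)\in X$ and $s(t)\in\R$.

\begin{assume}[Finitely many features at the nominal value]\label{as:alg}
There are a nominal value $\vartheta\in\Theta$ and a finite-dimensional space $E$ of analytic functions on $X\times\R$ such that:

1) for every $T$, and all signals with values in given compact sets, the idle solutions exist on $[0,T]$ and stay in a common compact set;

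2) along every idle solution, $h(\eta(t),\cdot,t)=f(\cdot,\vartheta)$ and the components of $\cA_1(\eta(t),\cdot,\cdot,t)$ belong to $E$.
\end{assume}

Thus the algorithm starts from a nominal model. Its gains and filters may evolve, but the compensator moves only in response to correlations of the error with finitely many features. Nothing is assumed about the algorithm once the compensator has moved.

The assumption holds for $\dot{\hat\theta}=\Gamma\alpha(x,\hat\theta)e$ with any analytic $\alpha$, and hence for gradient schemes and for the pseudo-gradient scheme of \cite{TPvL}. It holds for least squares,
\[
\dot{\hat\theta}=\Gamma n(x,\hat\theta)e,\qquad \dot\Gamma=\lambda\Gamma-\Gamma nn^T\Gamma,
\]
with $E$ spanned by the functions $n_j(x,\vartheta)e$, and likewise for the extended Kalman filter. It also allows momentum, filtered regressors, gains that grow with time or with $e^2$, odd analytic functions of the error, and overparametrization by any larger analytic model.

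\begin{defn}[Implicit linearity]\label{def:il}
The model $f$ is implicitly linear at $(x_0,\theta_0)$ if there are an integer $K$ and analytic $\R^K$-valued maps $w$ near $\theta_0$ and $\Phi$ near $(x_0,f(x_0,\theta_0))$ such that, near $(x_0,\theta_0)$,
\begin{equation}\label{eq:il}
w(\theta)^T\Phi(x,f(x,\theta))=0,\qquad w(\theta)^T\pd_y\Phi(x,f(x,\theta))>0 .
\end{equation}
\end{defn}

The models $f=\sigma(x,\alpha(x)^T\theta)$ of \cite{TPvL} are implicitly linear wherever $\sigma$ has nonzero slope in its second argument, since $\sigma^{-1}(x,y)-\alpha(x)^T\theta=0$. So are all rational models.

\section{Main Results}

\begin{thm}[Necessity]\label{thm:nec}
Let Assumption \ref{as:rank} hold, and let $f$ be implicitly linear at no point of $X\times\Theta$. Then there are nonempty open sets $A,U\subset\Theta$ and a meagre set $\cG\subset A$, independent of the algorithm, such that the following holds for every $\vartheta\in A\setminus\cG$, with $\eps=0$.

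P1) Let algorithm (\ref{eq:alg}) satisfy Assumption \ref{as:alg} with nominal value $\vartheta$. For almost every $\theta\in U$ there are a smooth $1$-periodic signal $x_*$ in $X$ and a number $\mu>0$ such that, for $x(t)=x_*(\omega t)$ and every $T>0$,
\[
\lim_{\omega\to\infty}\ \sup_{t\le T}|\hat y(t)-f(x(t),\vartheta)|=0,\qquad
\lim_{\omega\to\infty}\int_0^Te^2\,dt=\mu T .
\]
In particular, $J(T,\theta)\ge\mu T$ for all $T$.

P2) Consider the closed loop
\begin{equation}\label{eq:grad}
\dot\psi=-\lambda\psi+e,\qquad \dot\eta=B(\eta,x)(\kappa_1e+\kappa_2\psi),\qquad e=f(x,\theta)-h(\eta,x),
\end{equation}
with $\lambda>0$, $\kappa_1,\kappa_2\ge0$, $\kappa_1+\kappa_2>0$, and smooth $B,h$. Suppose that $h(\eta_0,\cdot)=f(\cdot,\vartheta)$ and that the components of $B(\eta_0,\cdot)$ are analytic and linearly independent. Then for almost every $\theta\in U$ and every $\delta>0$ there is a smooth periodic signal $x(t)\in X$ with $\|\dot x\|\le\delta$ for which (\ref{eq:grad}) has a periodic solution with $\eta(0)=\eta_0$, $\psi\not\equiv0$ and $e\not\equiv0$.
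\end{thm}

The theorem applies to arbitrarily small $X$ and $\Theta$, so accurate prior knowledge of $\theta$ does not help. In P1) the algorithm does not adapt at all, although the model is exact and the data are free of noise. The frequency needed there depends on $T$ and on the gains. Property P2) shows that for gradient-type algorithms the failure does not depend on fast signals: it lasts forever, occurs at every gain, and appears in the tracking error.

For the converse we use the following form of (\ref{eq:il}) on a prescribed domain.

\begin{assume}[Monotone implicit equation]\label{as:mon}
There are an interval $[y_-,y_+]$ containing the values of $f$, a map $\Phi$ analytic near $X\times[y_-,y_+]$, a bounded open convex set $C\subset\R^K$, a map $w:\Theta\to C$ and constants $D\ge D_1>0$ such that $w(\theta)^T\Phi(x,f(x,\theta))\equiv0$ and
\[
D_1\le v^T\pd_y\Phi(x,y)\le D,\qquad v^T\Phi(x,y_-)<0<v^T\Phi(x,y_+)
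\]
for all $v\in C$, $x\in X$, $y\in[y_-,y_+]$.
\end{assume}

For any gain $\gamma>0$, consider the algorithm
\begin{equation}\label{eq:law}
\dot z=-\gamma\,\Phi(x,\hat y)\,(\dot\psi+\varphi(\psi,t)),\qquad
\hat w(z)=\frac{\int_Cv\exp(z^Tv)\,dv}{\int_C\exp(z^Tv)\,dv},\qquad
\hat w(z)^T\Phi(x,\hat y)=0 .
\end{equation}
Since $\hat w(z)\in C$, the last equation has a unique root $\hat y=h(z,x)$ in $[y_-,y_+]$, and $h$ is analytic. The algorithm carries the monotonicity argument of \cite{TPvL} over to the implicit equation. It keeps the estimate in $C$ by a mirror map, as in \cite{BS}.

\begin{thm}[Sufficiency]\label{thm:suf}
Let Assumption \ref{as:mon} hold. Then algorithm (\ref{eq:law}) has the following properties.

P3) For every $\theta\in\Theta$, every $z(0)$ and every continuous signal $x(t)\in X$, the state $z$ is bounded and
\begin{equation}\label{eq:L2}
\|e\|_2^2\le\frac{2V_\theta(z(0))}{\gamma D_1}+\frac{D}{D_1}\|\eps\|_2^2 ,
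\end{equation}
where $V_\theta(z)$ is the function $\log\int_C\exp(z^T(v-w(\theta)))\,dv$ minus its minimum.

P4) For every $\vartheta\in\Theta$ there is an initial state for which Assumption \ref{as:alg} holds with nominal value $\vartheta$.

P5) If the target dynamics $\dot\psi=-\varphi(\psi,t)+\zeta(t)$ has an $L_2\mapsto L_\infty$ gain, then $\psi$ is bounded. If $\dot x$ is available, the algorithm can be realized without $\dot\psi$.
\end{thm}

The two theorems give a characterization.

\begin{cor}\label{cor:iff}
Under Assumption \ref{as:rank} the following are equivalent.

1) On some domain $X'\times\Theta'\subset X\times\Theta$, for every nominal value in $\Theta'$, some algorithm satisfying Assumption \ref{as:alg} has $J(T,\theta)=o(T)$ for all $\theta\in\Theta'$.

2) The same holds with a bounded state and an estimate $\|e\|_2^2\le c_1(\theta)+c_2\|\eps\|_2^2$, uniform over the regressor signals.

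3) The model $f$ is implicitly linear at some point.

\noindent If 1) holds on all of $X\times\Theta$, then $f$ is implicitly linear on a dense open subset.
\end{cor}

Let us apply it to fully connected feedforward networks. We take at least one hidden layer and a scalar affine output, and regard all weights and biases as unknown. An activation $\sigma$ is {\it algebraic} if $\Pi(s,\sigma(s))\equiv0$ for a nonzero polynomial $\Pi$.

\begin{cor}\label{cor:nn}
Let $f$ be such a network, with $m\ge2$ inputs and a nonconstant analytic activation $\sigma:\R\to\R$. Then Assumption \ref{as:rank} holds, and $f$ is implicitly linear at some point if and only if $\sigma$ is algebraic.
\end{cor}

Hence P1) and P2) hold in every open set of weights and inputs for the tanh, logistic, Gaussian, softplus and sine activations. A single tanh neuron is covered by \cite{TPvL}. The same neuron with unknown output gain and offset defeats every algorithm of our class.

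\section{Discussion}

{\it Algorithms outside the class.} Theorem \ref{thm:nec} does not cover algorithms that store data, search the parameter set in response to $e^2$, or vary their features through an infinite-dimensional space while idle. Nor does it cover discontinuous feedback, or virtual algorithms that use derivatives of $x$. The obstruction is not a lack of information: in discrete time, a learner with unrestricted memory has bounded cumulative loss on classes with polynomial covering numbers \cite{DMM}. The theorem shows that beyond implicit linearity one has to leave the class or settle for approximate compensation. We give no lower bound on $\mu$ or on the amplitude of the error in P2).

{\it Local and global statements.} The equivalence in Corollary \ref{cor:iff} is local. On a prescribed large domain there is a gap between implicit linearity on a dense open set, which is necessary, and Assumption \ref{as:mon}, which is sufficient.

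{\it Degenerate models.} Implicit linearity is exceptional among analytic models. Nevertheless, typical models with two parameters and a scalar regressor can be adapted.

\begin{prop}\label{prop:two}
1) Let $d\ge2$. If the Taylor coefficients of $f$ at some point are algebraically independent over $\mathbb{Q}$, then $f$ is nowhere implicitly linear.

2) Let $d=2$, $m=1$, and $\det(n,\pd_xn)\ne0$ at $(x_0,\theta_0)$. Then there is an analytic algorithm $\dot{\hat\theta}=B(\hat\theta,x)e$, $\hat y=f(x,\hat\theta)$, such that $\|e\|_2\le c\|\hat\theta(0)-\theta\|$ for all $\theta,\hat\theta(0)$ near $\theta_0$ and all signals $x(t)$ near $x_0$.
\end{prop}

A model with $d=2$, $m=1$ that satisfies the hypothesis of 1) also satisfies that of 2). Therefore Assumption \ref{as:rank} cannot be removed from Corollary \ref{cor:iff}. We do not classify all degenerate models.

\section{Example}

Consider a growth rate with two Monod terms,
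\[
f(x,\theta)=\frac{\theta_1x_1}{\theta_2+x_1}+\frac{\theta_3x_2}{\theta_4+x_2}.
\]
Let $X$ be a bounded domain in the positive quadrant, and let the $\theta_i$ lie between known positive bounds. The growth condition of \cite{TPvL} requires the direction of $n(x,\theta)$ to be independent of $\theta$. It fails here, since $n_2/n_1=-\theta_1/(\theta_2+x_1)$. Clearing denominators, however, gives (\ref{eq:il}) with
\[
\begin{split}
\Phi&=(y,\ yx_1,\ yx_2,\ yx_1x_2,\ -x_1,\ -x_2,\ -x_1x_2)^T,\\
w&=(\theta_2\theta_4,\ \theta_4,\ \theta_2,\ 1,\ \theta_1\theta_4,\ \theta_2\theta_3,\ \theta_1+\theta_3)^T .
\end{split}
\]
Take a cube $C=(l,u)^7\supset w(\Theta)$ with $l>0$, and put $y_-=0$, $y_+=u/l$. Then Assumption \ref{as:mon} holds, and in (\ref{eq:law})
\[
\hat w_j=\frac{u\exp(uz_j)-l\exp(lz_j)}{\exp(uz_j)-\exp(lz_j)}-\frac1{z_j},\qquad
\hat y=\frac{\hat w_5x_1+\hat w_6x_2+\hat w_7x_1x_2}{\hat w_1+\hat w_2x_1+\hat w_3x_2+\hat w_4x_1x_2},
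\]
with $\hat w_j$ extended continuously to $z_j=0$. Estimate (\ref{eq:L2}) holds on the whole domain.

The rate $\theta_1\exp(\theta_2x_1+\theta_3x_2)$ with $\theta_1>0$ is also implicitly linear, as one sees by taking logarithms. Adding an unknown constant $\theta_4$ turns it into a network with one exponential neuron. By Corollary \ref{cor:nn}, Theorem \ref{thm:nec} then applies.

\section{Conclusion}

For nondegenerate analytic models, algorithms that correlate the error with finitely many features can compensate the uncertainty, locally, exactly when the model is implicitly linear. Monotone, separable and rational parametrizations are instances of this one property. A larger state, other features or other gain dynamics do not enlarge the class, and neural networks with the usual smooth activations lie outside it.

\section{Appendix. Proofs of the theorems and auxiliary results}

We use three standard facts.

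\smallskip
{\bf F1.} Let $g_1(\xi,q),\dots,g_K(\xi,q)$ be analytic on a product of domains, $\xi\in\Xi$. Let the $j$th column of the infinite matrix $W(\xi)$ list the Taylor coefficients of $g_j(\xi,\cdot)$ at a fixed point. The functions $g_j(\xi,\cdot)$ are linearly dependent exactly where all $K\times K$ minors of $W$ vanish. So they are dependent either for all $\xi$ or only on a closed null set. In the first case Cramer's rule gives a {\it relation} $\sum_j p_j(\xi)g_j=0$ with analytic $p\not\equiv0$. The relations with coefficients in $\cM(\Xi)$ form the kernel of $W$. Its dimension does not change when $\Xi$ is shrunk.

\smallskip
{\bf F2} \cite[Ch.~VIII]{Lang}. In characteristic zero, a derivation of a field extends to any larger field. The values of the extension on a transcendence basis can be prescribed freely, and they determine it. Hence an element is algebraic over a subfield if it is annihilated by every derivation that vanishes on the subfield. Our derivations are $\R$-linear and are not assumed continuous; this way of detecting algebraic dependence is familiar from \cite{Ax}.

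\smallskip
{\bf F3} (Hurwitz; see \cite[Ch.~IX]{BM}). An analytic function on a box that is rational in each variable separately is rational. For the real case, write it as $g(s,t)$ with $s$ scalar. By Baire's theorem and F1 there is a $k$ such that the functions $s^i$, $s^ig(s,t)$, $i\le k$, are dependent for all $t$. Take a minimal such subfamily and compute its relation by Cramer's rule from the values at suitable fixed points $s$. By induction on the number of variables, the coefficients are rational in $t$.

\smallskip
The first lemma is related to the rationality of maps that take lines to plane curves \cite{Timorin}.

\begin{lem}\label{lem:poly}
Let $G(\xi,q)$ be analytic on a product of boxes $\Xi\times Y$, with $\pd_{q_1}G\ne0$. Let its zero set be a graph $q_1=\chi(\xi,q')$ over the whole box of the other variables. Suppose there are a basis $v_1,v_2,\dots$ of the $\xi$-space and a nonempty open set $\Xi_1\subset\Xi$ with the following property. For every $\xi\in\Xi_1$ and every $i$ there is a $q\in Y$ such that, for small $t$, $G(\xi+tv_i,q)=0$ and all $q$-derivatives of $G$ at $(\xi+tv_i,q)$ are polynomials in $t$.

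Then for any $\alpha_1,\dots,\alpha_K\in\mathcal{O}(Y)$, the space of $p\in\cM(\Xi)^K$ with $\sum_j p_j(\xi)\alpha_j(q)=0$ on $\{G=0\}$ has a basis of polynomial vectors.
\end{lem}

{\it Proof.} Apply F1 to the functions $\alpha_j(\chi(\xi,q'),q')$. Choose a nonzero minor of maximal size, say in the columns $1,\dots,k$, and shrink $\Xi_1$ so that it does not vanish there. For $\xi\in\Xi_1$ the functions $\alpha_1,\dots,\alpha_k$ are independent on the hypersurface $\{G(\xi,\cdot)=0\}$, and on it $\alpha_j=\sum_{l\le k}g_{jl}(\xi)\alpha_l$ for $j>k$, with analytic $g_{jl}$. These identities form a basis of the relations.

The hypersurface is connected, so the $g_{jl}$ can be computed by Cramer's rule from Taylor coefficients at any of its points. Along the line $\xi+tv_i$ we use the common point $q$. By implicit differentiation, the Taylor coefficients at $q$ are rational in $t$. By F3 the $g_{jl}$ are rational, and it remains to clear denominators. \eop

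{\it Local coordinates.} Let Assumption \ref{as:rank} hold. After translations, a permutation of the $x_i$ and a linear change of $\theta$, we have
\[
n=\be_1,\qquad \pd_{x_1}n=\be_2,\qquad \pd_{x_2}n=\be_3\qquad\text{at }(x,\theta)=(0,0).
\]
Write $x=(x_1,x')$. We use polar coordinates $\theta=a+r\xi$ about a point $a$, with $\xi=(\xi_1,1,\xi'')$ and $\xi''=(\xi_3,\dots,\xi_d)$. The function
\[
Q(a,r,\xi,x)=\frac{f(x,a+r\xi)-f(x,a)}{r}
\]
is analytic also at $r=0$, where it equals $\xi^Tn(x,a)$. Note that $\pd_{\xi_1}Q=\pd_{\theta_1}f(x,a+r\xi)$. At $(0,0,\be_2,0)$,
\[
Q=\pd_{x_2}Q=\pd_{\xi_3}Q=0,\qquad \pd_{x_1}Q=\pd_{\xi_1}Q=\pd_{\xi_3}\pd_{x_2}Q=1 .
\]
The implicit function theorem allows the following successive choices.

(a) Choose boxes $A_0\ni0$, $(-\rho,\rho)$, $\Xi\ni\be_2$ and $X_0\ni0$ on whose product $\pd_{x_1}Q>0$, $\pd_{\xi_1}Q>0$, and $\{Q=0\}$ is a graph $x_1=\chi(a,r,\xi,x')$ over the whole box of the other variables. Put $C_a=\{a+r\xi:\ 0<r<\rho,\ \xi\in\Xi\}$.

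(b) Choose $\rho_1<\rho/2$ such that, when $a,r,\xi'',x$ have norms less than $\rho_1$, the equation $Q=0$ has a solution $\xi_1=\Lambda(a,r,\xi'',x)$ within these boxes. We also require that the slope $\pd_{x_2}Q/\pd_{x_1}Q$, evaluated at this solution, be strictly increasing in $\xi_3$. This is possible because its $\xi_3$-derivative at the origin is $1$.

(c) The point $\theta^0=\frac{\rho_1}{2}(\Lambda(0,\frac{\rho_1}{2},0,0),1,0)$ satisfies $f(0,\theta^0)=f(0,0)$. Choose small balls $U\ni\theta^0$ and $A\ni0$ such that, for all $a\in A$ and $\theta\in U$, we have $\|a\|<\rho_1$ and $\theta=a+r\xi$ with $0<r<\rho_1$, $\xi\in\Xi$, $\|\xi''\|<\rho_1$.

(d) Choose a small box $Y\ni(0,f(0,0))$ such that, for $(x,y)\in Y$, the level set $\{\theta\in U: f(x,\theta)=y\}$ contains an analytic graph $H(x,y)=\{\theta_1=\pi(\theta',x,y)\}$ over a fixed ball of $\theta'=(\theta_2,\dots,\theta_d)$. Shrink $A$ and choose a ball $X_1\ni0$ of radius less than $\rho_1$ so that $(x,f(x,a))\in Y$ for $x\in X_1$, $a\in A$.

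(e) Shrink $A$ so that for $a\in A$, and $(\xi,v)$ in a fixed neighbourhood of $(\be_2,\be_3)$, the two equations $\xi^Tn(x,a)=v^Tn(x,a)=0$ have a solution $x\in X_0$. Their Jacobian in $(x_1,x_2)$ at the base point is the identity.

\smallskip
For $a\in A$ and $\theta\in U$ define the {\it trace}
\[
\cT(a,\theta)=\{x\in X_0:\ f(x,\theta)=f(x,a)\}.
\]
It is a connected hypersurface, across which $f(\cdot,\theta)-f(\cdot,a)$ changes sign. Let $\cG$ be the set of $a\in A$ for which some finite linearly independent family in $\mathcal{O}(X_0)$ becomes dependent on $\cT(a,\theta)$ for all $\theta\in U$. For each $a\in\cG$ fix a minimal such family $\alpha_j^a$. By F1 there is a nonzero function
\begin{equation}\label{eq:Pa}
P^a=\sum_jp^a_j(r,\xi)\,\alpha^a_j(x)=u^a(r,\xi,x)\,Q(a,r,\xi,x),
\end{equation}
with all factors analytic for $|r|<\rho$, $\xi\in\Xi$, $x\in X_0$. By minimality, no $p_j^a$ is identically zero, and the relation is unique up to a meromorphic factor. We also regard the $p^a_j$ as analytic functions of $\theta\in C_a\supset U$.

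\begin{lem}\label{lem:div}
For $a\in\cG$, all coefficients $u_k(\xi,x)$ of the Taylor series $u^a=\sum_k u_kr^k$ are separable.
\end{lem}

{\it Proof.} Put $\ell=\xi^Tn(x,a)$. We first show that if a separable function $P(\xi,x)$ vanishes on $\{\ell=0\}$, then the analytic function $P/\ell$ is separable. By (e), Lemma \ref{lem:poly} applies to $G=\ell$, with a basis of the space $\{v_2=0\}$ consisting of vectors close to $\be_3$. So $P$ is a finite $\cM(\Xi)$-linear combination of polynomials in $\xi$, with coefficients in $\mathcal{O}(X_0)$, that vanish on $\{\ell=0\}$.

Divide these polynomials by $\ell$ with respect to $\xi_1$, using $n_1>0$. The remainders do not depend on $\xi_1$ and vanish on an open set, so they are zero. Hence the functions $(P/\ell)(\xi,\cdot)$ lie in a fixed finite-dimensional space for a dense set of $\xi$, and by continuity for all $\xi$. Thus $P/\ell$ is separable.

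Now expand (\ref{eq:Pa}) in $r$. The coefficients $P_k$ of $P^a$ are separable. The coefficients $Q_k$ of $Q$ are polynomials in $\xi$, and $Q_0=\ell$. Since $u_k\ell=P_k-\sum_{i<k}u_iQ_{k-i}$, the lemma follows by induction. \eop

The next lemma links the relations (\ref{eq:Pa}) at different points. Fix a countable dense subset $\cB$ of $\cG$. Let $\cR\subset\mathcal{O}(U)$ be the unital $\R$-algebra generated by the $p^b_j$, $b\in\cB$, and all their $\theta$-derivatives. Its dimension is at most countable.

\begin{lem}\label{lem:algebraic}
Let $c\in\cG$ be an interior point of the closure of $\cG$. Then all ratios $p^c_i/p^c_j$ are algebraic over the field of fractions of $\cR$.
\end{lem}

{\it Proof.} We write $P,p_j,\alpha_j,u$ for $P^c,p^c_j,\alpha^c_j,u^c$. Let $\delta$ be a derivation of $\cM(U)$ that vanishes on $\cR$. After multiplying $\delta$ by a nonzero function, we may assume that all $\delta p_j$ are analytic. We shall prove that
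\begin{equation}\label{eq:goal}
\sum_j(\delta p_j)(\theta)\,\alpha_j(x)=0\qquad\text{on }Z=\{(\theta,x):\ \theta\in U,\ x\in\cT(c,\theta)\}.
\end{equation}
Uniqueness of the relation then makes $\delta p$ proportional to $p$. So $\delta(p_i/p_j)=0$, and F2 gives the lemma.

{\it Step 1: a dense set of points.} Call $(\theta_*,x_*)\in Z$ {\it accessible} if $\|x_*\|<\rho_1$ and there is a $b\in\cB$ such that
\[
c=b+\tilde r\tilde\xi,\quad 0<\tilde r<\rho_1,\quad \tilde\xi\in\Xi,\qquad f(x_*,b)=f(x_*,c),
\]
and the hypersurface $\{f(\cdot,b)=f(\cdot,c)\}$ is transversal to $\cT(c,\theta_*)$ at $x_*$.

Take any $(\theta_*,x_*)\in Z$ with $\|x_*\|<\rho_1$ and any small $\tilde r>0$. By (b) there is a $\tilde\xi$ with $Q(c,-\tilde r,\tilde\xi,x_*)=0$ whose slope differs from that of $\cT(c,\theta_*)$. The point $b=c-\tilde r\tilde\xi$ then has all the required properties, except perhaps $b\in\cB$. But $\cB$ is dense near $c$, and a transversal intersection persists under perturbation of $b$. So accessible points are dense in $Z\cap\{\|x\|<\rho_1\}$, which is nonempty by (d). As $Z$ is a connected analytic manifold, it suffices to prove (\ref{eq:goal}) at an accessible point. Fix one, together with $b$, and write $\theta_*=c+r_*\xi_*$.

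{\it Step 2: two equations for one hypersurface.} Choose an analytic curve $x(s)$ in $\{f(\cdot,b)=f(\cdot,c)\}$ with $x(0)=x_*$, transversal to $\cT(c,\theta_*)$. Put
\[
F(\theta,s)=f(x(s),\theta)-f(x(s),c).
\]
For small $\epsilon>0$ let $\Sigma$ be the set of points $(c+r\xi,s)$ with
\begin{equation}\label{eq:Sigma}
\xi_1=\Lambda(c,r,\xi'',x(s)),\qquad -\epsilon<r<r_*+\epsilon,\quad \|\xi''-\xi''_*\|<\epsilon,\quad |s|<\epsilon .
\end{equation}
The points $c+r\xi=b+\tilde r\tilde\xi+r\xi$ lie in $C_b$, because $\Xi$ is convex, $2\rho_1<\rho$, and $c$ is interior to $C_b$. The zero set of $F$ in $C_b\times(-\epsilon,\epsilon)$ is a manifold, as $\pd_{\theta_1}F>0$. Let $\Sigma_0$ be its component containing $\Sigma$. It contains both $(c,0)$ and $(\theta_*,0)$.

Let $k\ge1$ be the least order of a derivative of $P^b(\theta,x)$ that is nonzero at $(\theta,x(s))$ for some $(\theta,s)\in\Sigma_0$. At such a point, the Taylor form of degree $k$ of $P^b$ is divisible by the differential of $f(x,\theta)-f(x,b)$, and therefore depends on $\theta_1$. So some derivative of $P^b$ of order $k-1$ vanishes on $\Sigma_0$, while its $\theta_1$-derivative does not vanish identically there. Restricting this derivative to $x=x(s)$, we obtain, near $\Sigma_0$,
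\begin{equation}\label{eq:Pt}
\tilde P(\theta,s)=\sum_j\tilde p_j(\theta)\tilde\alpha_j(s)=v(\theta,s)F(\theta,s),\qquad \tilde p_j|_U\in\cR .
\end{equation}
Here $v$ is analytic and vanishes on no open part of $\Sigma_0$. From now on $\alpha_j$, $u$, $P$ and $Q$ are evaluated at $x=x(s)$, $a=c$. Thus $P=uQ$ and $\tilde P=rvQ$.

{\it Step 3: comparison at $r=0$.} Let $\cM_s$ be the field of meromorphic germs in $s$ at $0$, and let $\Delta$ be any derivation of it. We claim that, for small $s\neq0$,
\begin{equation}\label{eq:cmp}
rv\sum_jp_j\,\Delta\alpha_j=u\sum_j\tilde p_j\,\Delta\tilde\alpha_j\qquad\text{on }\Sigma .
\end{equation}
The ring $\cS=\mathcal{O}(\Xi)\otimes_\R\cM_s$ is the ring of finite sums of products of a function of $\xi$ and a germ in $s$. Let $\Delta$ act on its second factor, and coefficientwise on the formal power series ring $\cS[[r]]$. The Taylor series in $r$ of $P$ and $\tilde P$ lie in $\cS[[r]]$. So does that of $u$, by Lemma \ref{lem:div}. So do those of $Q$ and $v$: since $F$ and $v$ are analytic at $(c,0)$, their coefficients are polynomials in $\xi$. The Leibniz rule now gives
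\[
rv\,\Delta P-u\,\Delta\tilde P=r\,(v\,\Delta u-u\,\Delta v)\,Q\qquad\text{in }\cS[[r]] .
\]
Substitute $\xi_1=\Lambda(c,r,\xi'',x(s))$ and expand again in $r$. This is a ring homomorphism into formal series whose coefficients are meromorphic germs in $(\xi'',s)$, and it sends $Q$ to zero. Hence the difference of the two sides of (\ref{eq:cmp}) has zero Taylor series at $r=0$. After multiplication by a power of $s$, and for smaller $\epsilon$, this difference is analytic on the connected parameter set (\ref{eq:Sigma}). This proves (\ref{eq:cmp}). Convergence of the series $\Delta u$ and $\Delta v$ is not needed.

{\it Step 4: conclusion at $\theta_*$.} By transversality, near $(\theta_*,0)$ the set $\Sigma$ is a graph $s=s(\theta)$. The function $s(\theta)$ is not constant, as $\pd_{\theta_1}F>0$. Composition with it embeds $\cM_s$ in the field of meromorphic germs at $\theta_*$. Extend $\delta$ to the latter field by F2.

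Let $t_1,\dots,t_l$ be a transcendence basis over $\R$ of the subfield of $\cM_s$ generated by the $\alpha_j$ and $\tilde\alpha_j$. On this subfield $\delta=\sum_i(\delta t_i)\,\pd/\pd t_i$, and each $\pd/\pd t_i$ extends to a derivation of $\cM_s$. So (\ref{eq:cmp}) holds for germs at $\theta_*$ with $\delta$ in place of $\Delta$.

Apply $\delta$ to the identity of germs $\sum_j\tilde p_j\tilde\alpha_j=0$. Since $\delta\tilde p_j=0$, we get $\sum_j\tilde p_j\,\delta\tilde\alpha_j=0$. As the germ $rv$ is nonzero, (\ref{eq:cmp}) gives $\sum_jp_j\,\delta\alpha_j=0$. Applying $\delta$ to $\sum_jp_j\alpha_j=0$, we obtain $\sum_j(\delta p_j)\alpha_j=0$. Evaluation at $\theta_*$ gives (\ref{eq:goal}) at $(\theta_*,x_*)$. \eop

\begin{lem}\label{lem:meagre}
If $\cG$ is not meagre, then $f$ is implicitly linear at some point.
\end{lem}

{\it Proof.} Write $\cR$ as an increasing union of finite-dimensional spaces $\cR_k$. Let $Y_k$ be the set of $(x,y)\in Y$ for which some nonzero element of $\cR_k$ vanishes on $H(x,y)$. By F1, $Y_k$ is the common zero set of a family of analytic functions on $Y$.

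Let $c$ be as in Lemma \ref{lem:algebraic}. The map $(\theta',x)\mapsto(\pi(\theta',x,f(x,c)),\theta')$ is a submersion, because $\pd_{x_1}Q>0$. So for $x\in X_1$ outside a nowhere dense set, $p^c_1$ does not vanish identically on $H=H(x,f(x,c))$, and $P^c(\cdot,x)\not\equiv0$. For such $x$, the nonzero function $g=P^c(\cdot,x)/p_1^c$ is algebraic over the field of fractions of $\cR$, by Lemma \ref{lem:algebraic}. Thus
\[
R_lg^l+\dots+R_1g+R_0=0,\qquad R_i\in\cR,\quad R_0\ne0 .
\]
Since $P^c(\cdot,x)$ vanishes on the connected manifold $H$, so does $R_0$. Hence $(x,f(x,c))\in\bigcup_kY_k$. By Baire's theorem and analyticity, the whole graph of $f(\cdot,c)$ over $X_1$ lies in one $Y_k$.

This holds for all $c\in\cG$ outside the nowhere dense boundary of $\overline{\cG}$, and so for a nonmeagre set of $c$. Therefore, for some $k$, the closed set of $c$ whose graph lies in $Y_k$ has an interior point. Since $\pd_{\theta_1}f>0$, the set $Y_k$ has an interior point, and so $Y_k=Y$.

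Let $w_j$ be a basis of $\cR_k$. By F1 there is a nonzero function $\sum_jw_j(\theta)\Phi_j(x,y)$, with analytic $\Phi_j$, that vanishes on an open piece of the hypersurface $y=f(x,\theta)$. Take the last of its successive $y$-derivatives that still vanishes on this piece. Up to sign, it satisfies (\ref{eq:il}) near some point. \eop

{\it Proof of Theorem \ref{thm:nec}.} Take $A,U,\cG$ as above. By Lemma \ref{lem:meagre}, $\cG$ is meagre. Let $\vartheta\in A\setminus\cG$. The definition of $\cG$ and F1 give the following property.

\smallskip
$(*)$ If $E'\subset\mathcal{O}(X)$ is finite-dimensional, then for almost every $\theta\in U$ no nonzero element of $E'$ vanishes on $\cT(\vartheta,\theta)$.

\smallskip
Consider P1). We may assume that the elements of $E$ are odd in $e$. As $E$ is finite-dimensional, its nonzero elements vanish along $e=0$ to orders at most some $k_0$. Let $E'$ be spanned by the functions $\pd_e^k\beta(\cdot,0)$, $\beta\in E$, $k\le k_0$. Take $\theta$ as in $(*)$ and put $g=f(\cdot,\theta)-f(\cdot,\vartheta)$.

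The space $\{\beta(\cdot,g(\cdot)):\beta\in E\}$ contains no nonzero nonnegative function. Indeed, suppose $\beta\ne0$ and $\beta(x,g(x))\ge0$ on $X$. Write $\beta=e^k\tilde\beta(x,e)$ with $k$ odd and $\tilde\beta(\cdot,0)\in E'\setminus\{0\}$. Then $\tilde\beta(x,g(x))$ is nonnegative on one side of $\cT(\vartheta,\theta)$ and nonpositive on the other. So $\tilde\beta(\cdot,0)$ vanishes on the trace, contrary to $(*)$.

Let the components of a vector function $M(x)$ be a basis of this space. By the separation theorem, the origin is interior to the convex hull of finitely many values $M(x^i)$. We now use the loop construction of convex integration \cite{Gromov}. Fix $x^\circ\in X$ with $g(x^\circ)\ne0$. For each $i$ take a smooth loop in $X$ that equals $x^\circ$ near its ends and stays at $x^i$ for most of the time. The means of $M$ over these loops are close to $M(x^i)$, so some convex combination of the means is zero. Concatenate the loops, with durations equal to the weights. We obtain a smooth $1$-periodic signal $x_*$ with
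\begin{equation}\label{eq:mean}
\int_0^1\beta(x_*,g(x_*))\,dt=0\quad\text{for all }\beta\in E,\qquad \mu:=\int_0^1g^2(x_*)\,dt>0 .
\end{equation}
(If the space is zero, take $x_*\equiv x^\circ$.)

Let $x(t)=x_*(\omega t)$, and let $\bar\eta$ be the idle solution for the signals $x(t)$ and $g(x(t))$. On $[0,T]$ it stays in a compact set and is Lipschitz, uniformly in $\omega$. Put
\[
I(t)=\int_0^t\cA_1(\bar\eta(\tau),x(\tau),g(x(\tau)),\tau)\,d\tau .
\]
If the first and last arguments of $\cA_1$ are frozen at the start of a period, the integral over that period is zero, by Assumption \ref{as:alg} and (\ref{eq:mean}). By uniform continuity, $I\to0$ uniformly on $[0,T]$ as $\omega\to\infty$.

The actual state solves $\dot\eta=\mathcal{F}(\eta,t)$, where $\mathcal{F}(\eta,t)=\cA(\eta,x,f(x,\theta)-h(\eta,x,t),t)$ with $x=x(t)$. Since $h(\bar\eta(t),\cdot,t)=f(\cdot,\vartheta)$,
\[
\eta(t)-\bar\eta(t)=\int_0^t\big(\mathcal{F}(\eta,\tau)-\mathcal{F}(\bar\eta,\tau)\big)\,d\tau+I(t).
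\]
Near the compact set containing $\bar\eta$, the function $\mathcal{F}$ has a Lipschitz constant independent of $\omega$. By Gronwall's inequality, $\eta$ exists on $[0,T]$ for large $\omega$, and $\eta-\bar\eta\to0$ uniformly. Hence $\hat y-f(x,\vartheta)\to0$ and $e-g(x)\to0$ uniformly, which gives P1).

Consider P2). Apply $(*)$ to the span of the components of $B(\eta_0,\cdot)$. For almost every $\theta\in U$ there are $N$ points of $\cT(\vartheta,\theta)$ at which the vectors $B(\eta_0,x)$ are independent. Choose a smooth loop in the trace through these points and traverse it with period $L$; call it $\bar x(t)$. Fix $L$ so large that $\|\dot{\bar x}\|\le\delta/2$. The components of $B(\eta_0,\bar x(t))$ are independent functions of $t$. So there are smooth $L$-periodic functions $s_0\not\equiv0,s_1,\dots,s_N$ with
\[
\int_0^LB(\eta_0,\bar x)s_0\,dt=0,\qquad \int_0^LB(\eta_0,\bar x)s_j\,dt=\be_j\quad(1\le j\le N).
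\]
For $z\in\R^N$, $\|z\|\le1$, and small $\epsilon>0$, put $s=\epsilon(s_0+\sum_jz_js_j)$; then $s\not\equiv0$. Let $\psi$ be the periodic solution of $\kappa_1\dot\psi+(\kappa_1\lambda+\kappa_2)\psi=s$, and put $e=\dot\psi+\lambda\psi$. Then $\kappa_1e+\kappa_2\psi=s$. Both $\psi$ and $e$ are nonzero and of order $\epsilon$, together with their derivatives.

Keep $x'=\bar x'(t)$ and solve $f(x,\theta)-h(\eta,x)=e(t)$ for $x_1$ near $\bar x_1(t)$. This is possible for $\eta$ near $\eta_0$ and small $\epsilon$, because $\pd_{x_1}Q>0$. It gives a smooth function $x(\eta,t)$, periodic in $t$. The solution of $\dot\eta=B(\eta,x(\eta,t))s(t)$, $\eta(0)=\eta_0$, satisfies
\[
(\eta(L)-\eta_0)/\epsilon\to z\qquad(\epsilon\to0),
\]
uniformly in $z$. For small $\epsilon$, Brouwer's theorem applied to $z\mapsto z-(\eta(L)-\eta_0)/\epsilon$ gives a $z$ with $\eta(L)=\eta_0$. Then $(\psi,\eta)$ is a periodic solution of (\ref{eq:grad}) for the periodic signal $x(\eta(t),t)$. The speed of this signal is at most $\delta/2+O(\epsilon)$. \eop

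{\it Proof of Theorem \ref{thm:suf}.} Write $w=w(\theta)$. Since $C$ contains a ball about $w$, the function $\log\int_C\exp(z^T(v-w))\,dv$ tends to infinity with $\|z\|$. So $V_\theta$ is well defined and radially unbounded, and $\nabla V_\theta=\hat w(z)-w$. By the mean value theorem,
\[
w^T\Phi(x,\hat y)=w^T\big(\Phi(x,\hat y)-\Phi(x,f(x,\theta))\big)=-\kappa e,\qquad D_1\le\kappa\le D .
\]
Using $\hat w^T\Phi(x,\hat y)=0$, we obtain
\[
\dot V_\theta=-\gamma\kappa e(e+\eps)\le-\frac{\gamma D_1}{2}e^2+\frac{\gamma D}{2}\eps^2 ,
\]
and integration gives P3).

For P4), start at a minimizer of $V_\vartheta$. There $\hat w=w(\vartheta)$, and so $h=f(\cdot,\vartheta)$. The even part of (\ref{eq:law}) is zero, and $E$ is spanned by the functions $\Phi_j(x,f(x,\vartheta))e$.

The first claim of P5) follows from $e+\eps\in L_2$. For the second we use the flow transformation of Doss and Sussmann \cite{Sussmann}. Let $B(z,x)=-\gamma\Phi(x,h(z,x))$. For fixed $x$ this field is bounded in $z$, so its flow $Z(\tau,z_I,x)$ is defined for all $\tau$. Put
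\[
z=Z(\psi,z_I,x),\qquad \dot z_I=(\pd_{z_I}Z)^{-1}\big(B(z,x)\varphi(\psi,t)-\pd_xZ\,\dot x\big).
\]
Differentiation gives $\dot z=B(z,x)(\dot\psi+\varphi)$, which is (\ref{eq:law}). \eop

{\it Proof of Corollary \ref{cor:iff}.} Let (\ref{eq:il}) hold at $(x_0,\theta_0)$. Choose a short interval $[y_-,y_+]$ about $f(x_0,\theta_0)$, then a small ball $C$ about $w(\theta_0)$, and then small balls $X'$, $\Theta'$. Assumption \ref{as:mon} holds on $X'\times\Theta'$, so 3) implies 2) by Theorem \ref{thm:suf}. Clearly 2) implies 1). Assumption \ref{as:rank} holds on every subdomain, so 1) implies 3) by P1) applied to $X'\times\Theta'$. Finally, property 1) passes to smaller domains, which gives the last claim. \eop

{\it Proof of Corollary \ref{cor:nn}.} The derivatives of $f$ with respect to the bias and the first two weights of a unit of the first layer are $\kappa(x,\theta)(1,x_1,x_2)$, with $\kappa\not\equiv0$. The corresponding minor of $(n,\pd_{x_1}n,\pd_{x_2}n)$ is $\kappa^3$, so Assumption \ref{as:rank} holds.

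If $\sigma$ is algebraic, so is $f$. Then a nonzero polynomial in $(\theta,x,y)$ vanishes on $y=f(x,\theta)$, and a suitable $y$-derivative of it gives (\ref{eq:il}) at some point.

Conversely, let (\ref{eq:il}) hold. We may take the $\Phi_j$ linearly independent on a box $Y$. Given $q=(x,y)\in Y$ and all parameters except the output bias, choose this bias so that the graph of the network passes through $q$. Linear dependence of the germs $\Phi_j(\cdot,f(\cdot,\theta))$ at $x$ means the vanishing of minors that are analytic in $q$ and in the free parameters. It holds on an open set, and hence for all $q\in Y$ and all real values of these parameters.

The dependence persists under limits in which the Taylor coefficients of the network converge. Keep one unit in each hidden layer, and in the later layers use
\[
\frac{\sigma(s_0+\epsilon s)-\sigma(s_0)}{\epsilon\sigma'(s_0)}\to s\quad(\epsilon\to0),\qquad \sigma'(s_0)\ne0 .
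\]
It follows that the $\Phi_j$ are dependent on every germ in $Y$ of a graph $y=c_0+c_1\sigma(\nu^Tx+\nu_0)$.

Let $\tau$ be a local inverse of $\sigma$, and put
\[
G(\xi,q)=\nu^Tx+\nu_0-\tau(ky+k_0),\qquad \xi=(\nu,\nu_0,k,k_0).
\]
We work in small boxes about a zero of $G$ with $q=(x^0,y^0)\in Y$, $\nu_1\ne0$ and $k\ne0$. The $\Phi_j$ are dependent on each hypersurface $\{G(\xi,\cdot)=0\}$. Lemma \ref{lem:poly} applies, for small $\epsilon\ne0$, with the basis
\[
(\be_i,-x_i^0,0,0)\ \ (1\le i\le m),\quad (\be_1,-x^0_1-\epsilon,0,0),\quad (0,0,1,-y^0),\quad (0,0,1,-y^0-\epsilon).
\]
Indeed, for the first $m+1$ directions take $x=x^0$ or $x=x^0+\epsilon\be_1$, and find $y$ from $G=0$. For the last two take $y=y^0$ or $y=y^0+\epsilon$, and find $x$ from $G=0$. Along each line both $\nu^Tx+\nu_0$ and $ky+k_0$ are constant, so the $q$-derivatives of $G$ are polynomial.

We obtain a nonzero function $\sum_jp_j(\xi)\Phi_j(q)$, polynomial in $\xi$, that vanishes on $\{G=0\}$. Fix $(\nu,k,q)$ near the base point so that it remains a nonzero polynomial in $(\nu_0,k_0)$. It vanishes at $\nu_0=\tau(ky+k_0)-\nu^Tx$ for all $k_0$ in an interval. Hence $\tau$ is algebraic, and so is $\sigma$. \eop

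{\it Proof of Proposition \ref{prop:two}.} Part 1) is Hilbert's counting argument \cite{Hilbert}. Under (\ref{eq:il}), the derivatives of $f$ of orders $1,\dots,k$ are rational functions, over $\mathbb{Q}$, of the derivatives of $w$ and $\Phi$ of orders at most $k$. The number of the former grows like $k^{d+m}$. The number of the latter is $O(k^d+k^{m+1})$. For large $k$ the derivatives of $f$ therefore satisfy a nonzero polynomial identity over $\mathbb{Q}$. By analyticity it holds on all of $X\times\Theta$, contrary to the hypothesis.

For part 2) we use the $L_1$ distance between models, following Busemann's integral construction of metrics \cite{Busemann}. Below, $c_i$ are positive constants. We may assume $\det(n,\pd_xn)>0$. Choose an interval $I=[x_-,x_+]$ centred at $x_0$ and a ball about $\theta_0$ so small that every average $\bar n$ of the functions $n(\cdot,\theta)$ over points of the ball satisfies
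\begin{equation}\label{eq:det}
\det(\bar n(\tau),\bar n(\tau'))\ge c_1(\tau'-\tau),\qquad \tau<\tau'\text{ in }I .
\end{equation}
The signal $x(t)$ is restricted to the middle third of $I$.

For $\hat\theta\ne\theta$ put $g=f(\cdot,\theta)-f(\cdot,\hat\theta)=(\theta-\hat\theta)^T\bar n$ and $L=\int_I|g|\,d\tau$. By (\ref{eq:det}), $L$ is comparable to $\|\theta-\hat\theta\|$, and $g$ has at most one zero $s$ in $I$, which is simple. If there is none, put $s=x_-$. In either case $\sign g(\tau)=\varsigma\sign(\tau-s)$ for $\tau\neq s$, with $\varsigma=\pm1$, and $|g(x)|\le c_2L|x-s|$. Define $S$ and $B$ by
\[
S(s,\hat\theta)=\int_I\sign(\tau-s)\,n(\tau,\hat\theta)\,d\tau,\qquad v^TB(\hat\theta,x)=\det(v,S(x,\hat\theta))\quad\text{for all }v\in\R^2 .
\]
Then $\nabla_{\hat\theta}L=-\varsigma S(s,\hat\theta)$, and so $\dot L=-\varsigma\det(S(s),S(x))\,g(x)$.

For $s<x$ let $S_1,S_2,S_3$ be the integrals of $n$ over $[x_-,s]$, $[s,x]$, $[x,x_+]$. By (\ref{eq:det}),
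\[
\det(S(s),S(x))=2\det(S_1,S_2)+2\det(S_2,S_3)\ge c_3(x-s).
\]
Symmetrically, $\det(S(s),S(x))\le-c_3(s-x)$ for $s>x$. Hence
\[
\frac{d}{dt}\frac{L^2}{2}\le-c_3L|x-s|\,|g(x)|\le-\frac{c_3}{c_2}e^2 .
\]
Since $L$ does not increase, $\hat\theta$ stays in the ball when $\theta$ and $\hat\theta(0)$ are close to $\theta_0$. Integration gives the bound on $\|e\|_2$. \eop

\end{document}
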